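\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\si}{\sigma}
\newcommand{\csm}{c^T_{\mathrm{SM}}}
\newcommand{\ssm}{s^T_{\mathrm{SM}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fl}{\operatorname{Fl}}
\begin{document}

\title[Chern classes of thin Richardson cells]
{The Chern--Schwartz--MacPherson classes of thin Richardson cells in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kumar's positivity conjecture for Chern--Schwartz--MacPherson
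classes, in equivariant form, for a family of Richardson cells in type $A$.
The family includes all Richardson cells and open positroid varieties in
Grassmannians whose skew shape contains no $3\times 3$ square.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the variety of complete flags in $\C^n$. The intersection of a
Schubert cell $X_v^\circ$ with an opposite Schubert cell $X^{u\circ}$ is a
smooth affine variety $R_{u,v}$, called a Richardson cell. Its
Chern--Schwartz--MacPherson (CSM) class is an inhomogeneous homology class on
$X$, whose top term is the class of the closure of $R_{u,v}$ and whose bottom
term is the Euler characteristic. The Schubert coefficients of the top term
are the structure constants of Schubert calculus. Kumar \cite{Ku} conjectured,
for flag varieties of every type, that the Schubert coefficients of all the
other terms are nonnegative as well. The same conjecture was made by Xiong,
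and it appears together with an equivariant analogue in \cite{FGX}.

For Schubert cells the corresponding positivity was proved by Huh \cite{Huh}
in Grassmannians, and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} in
general. Much less is known for Richardson cells. Computer verifications for
$SL_5$ and for groups of rank two are reported in \cite{Ku}. A consequence of
the conjecture concerning Euler characteristics of triple intersections was
proved by Sch\"urmann, Simpson and Wang \cite{SSW}. In type $A$, Fan, Guo and
Xiong \cite{FGX} proved the weaker property of monomial positivity and treated
the coefficients indexed by hook shapes. Following Lee \cite{Lee1}, they also
observed that the conjecture would follow from the nonnegativity conjecture of
Fomin and Kirillov. The latter is known for a few further shapes \cite{MPP},
but it has recently turned out to be false \cite{Lee2}.

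Our aim is to prove the conjecture, equivariantly and for all coefficients at
once, for the pairs $(u,v)$ which we call \emph{thin}
(Definition~\ref{d:thin}). The notion makes sense in any partial flag variety
of type $A$. In a Grassmannian it says that the skew shape between $u$ and $v$
contains no $3\times 3$ square, and the result then applies both to the
Richardson cell and to each open positroid variety in it. In $X$ it covers
every Richardson cell contained in the Schubert variety of the permutation
$34\cdots n12$. The classes in question have nonzero terms in arbitrarily high
codimension. We do not settle the conjecture for general $u$ and $v$, and the
point at which our argument stops is indicated in Remarks~\ref{r:final}.

The proof is by induction on $n$ and has two ingredients. One is algebraic.
The coefficients are matrix entries in the degenerate affine Hecke algebra,
and deleting the value $n$ from $u$ and $v$ replaces a Schubert class by an
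explicit element of the Hecke algebra of $S_{n-1}$. This is explained in
Section~2. The other is geometric. The elements which arise for thin pairs
are classes of effective cycles, on a variety where a Borel subgroup has
finitely many orbits, and the orbits can be read back as Schubert classes
multiplied on one side by a simple reflection. This occupies Sections~4 and~5.
The main result is Theorem~\ref{t:main}.

\section{Coefficients of CSM classes}

\subsection{Preliminaries}

Let $G=GL_n(\C)$, let $B^+$ and $B^-$ be the groups of upper and lower
triangular matrices in $G$, and let $T=B^+\cap B^-$. The standard basis of
$\C^n$ is $\mathbf e_1,\dotsc,\mathbf e_n$. For $w\in S_n$ we have the cells
$X_w^\circ=B^+wB^+/B^+$ and $X^{w\circ}=B^-wB^+/B^+$ in $X=G/B^+$, with
closures $X_w$ and $X^w$. Thus $R_{u,v}=X_v^\circ\cap X^{u\circ}$.

All cohomology is $T$--equivariant with integer coefficients. We put
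$z_i=-c_1(\C\mathbf e_i)$ and $x_i=-c_1(V_i/V_{i-1})$, where $V_\bullet$ is
the tautological flag. The positive roots are then the $z_j-z_i$ with $i<j$,
and
\begin{equation*}
H_T^*(X)=\Z[z_1,\dotsc,z_n][x_1,\dotsc,x_n]/I_n,
\end{equation*}
where $I_n$ is generated by the $g(x)-g(z)$ with $g$ symmetric. The Schubert
classes $\si_w=[X^w]$ form the basis dual to the $[X_w]$. Restriction to the
point $X_e$ is the substitution $x=z$, which we denote by $\ev$.

The group $S_n$ permutes the $x_i$ and fixes the $z_i$. We write
$\partial_if=(f-s_if)/(x_i-x_{i+1})$. With respect to the Poincar\'e pairing
$\partial_i$ is self-adjoint, while the adjoint of $s_i$ is $-s_i$.

Let $D$ be a subset of $\{0,\dotsc,n\}$ containing $0$ and $n$. It cuts
$\{1,\dotsc,n\}$ into \emph{blocks}, each ending in an element of $D$, and
$W_D\subset S_n$ is the subgroup preserving every block. The variety of flags
$(V_d)_{d\in D}$ in $\C^n$ is denoted $\Fl(D)$. Its cohomology embeds in that
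of $X$, and its Schubert classes are the $\si_w$ such that all descents of $w$
lie in $D$. We write $W^D$ for the set of these $w$. The classes $\si_w$ with
$w\in W^D$ are invariant under $W_D$.

For a $T$--stable locally closed subset $\Omega\subset X$ let $\csm(\Omega)$
be its equivariant CSM class \cite{Oh}, and let
$\ssm(\Omega)=\csm(\Omega)/c(TX)$, in the completed cohomology ring. We use
the following three facts.
\begin{eqnarray}
\csm(X^\circ_{vs_i})&=&(\partial_i-s_i)\,\csm(X_v^\circ),\label{e:AM}\\
\int_X\csm(X_v^\circ)\,\ssm(X^{u\circ})&=&\delta_{u,v},\label{e:dual}\\
\csm(R_{u,v})&=&\csm(X_v^\circ)\,\ssm(X^{u\circ}).\label{e:transv}
\end{eqnarray}
The first is proved in \cite{AM} and the second in \cite{AMSS}. The third is
Sch\"urmann's formula for transverse intersections \cite{Sch}, applied on the
finite dimensional approximations to the Borel construction; see also
\cite{FGSX}. The polynomials we wish to study are defined by
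\begin{equation*}
\csm(R_{u,v})=\sum_w c_{u,v}^w\,[X_w],\qquad
c_{u,v}^w=\int_X\si_w\,\csm(R_{u,v})\ \in\Z[z_1,\dotsc,z_n].
\end{equation*}
Kumar's conjecture says that their constant terms are nonnegative.

\subsection{The degenerate affine Hecke algebra}

The operators $t_i=s_i+\partial_i$ on the polynomial ring satisfy the Coxeter
relations of $S_n$, and so define operators $t_w$ with $t_vt_w=t_{vw}$. For a
polynomial $f$, regarded as a multiplication operator, we have
\begin{equation}\label{e:comm}
t_i\,f=(s_if)\,t_i+(\partial_if).
\end{equation}
The algebra generated by the polynomials and the $t_i$ is a free left module
over the polynomial ring with basis $(t_w)$. The generators of $I_n$ are
central in it. Dividing by them gives an algebra $\mathcal H_n$ which acts on
$H_T^*(X)$ and is a free left $H_T^*(X)$--module with the same basis. For
$h=\sum_wh_wt_w$ in $\mathcal H_n$ we set $\tau_n(h)=\ev(h_e)$, so that
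$\ev(h_u)=\tau_n(h\,t_u\inv)$.

The next proposition is a standard reformulation of the facts above; compare
\cite{Lee1,FGX}.

\begin{prop}\label{p:hecke}
We have $c_{u,v}^w=\tau_n(t_v\,\si_w\,t_u\inv)$. In particular
$c_{uy,vy}^w=c_{u,v}^w$ whenever $w\in W^D$ and $y\in W_D$.
\end{prop}

\begin{proof}
The adjoint of $\partial_i-s_i$ is $t_i$. Hence \eqref{e:AM} gives
$\int_X g\,\csm(X_v^\circ)=\ev(t_v(g))$ for every class $g$. Write
$t_v\si_w=\sum_yh_yt_y$ and take $g=\si_w\,\ssm(X^{u\circ})$. By
\eqref{e:transv} and \eqref{e:dual},
\begin{equation*}
c_{u,v}^w=\sum_y\ev(h_y)\,\ev\bigl(t_y(\ssm(X^{u\circ}))\bigr)=\ev(h_u).
\end{equation*}
For the last assertion note that $t_y$ commutes with $\si_w$, by
\eqref{e:comm}.
\end{proof}

\subsection{Deleting the largest value}\label{s:delete}

Let $u,v\in S_n$ with $n\ge2$, and put
\begin{equation*}
i=v\inv(n),\qquad j=u\inv(n).
\end{equation*}
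Let $u',v'\in S_{n-1}$ be obtained by erasing $n$ from the one-line notations
of $u$ and $v$. If $\gamma_k=s_{n-1}\dotsm s_{k+1}s_k$, with $\gamma_n=e$, then
$v=v'\gamma_i$ and $u=u'\gamma_j$.

Any $h\in\mathcal H_n$ is uniquely a sum $\sum_kh^{(k)}t_{\gamma_k}$, where
each $h^{(k)}$ involves only the $t_y$ with $y\in S_{n-1}$. The substitution
$x_n=z_n$ carries $I_n$ into the ideal generated by $I_{n-1}$, and it commutes
with these $t_y$. For $f\in H_T^*(X)$ we may therefore define
\begin{equation*}
\rho_{i,j}(f)=(t_{\gamma_i}f)^{(j)}\big|_{x_n=z_n}\ \in\ \mathcal H_{n-1}[z_n],
\end{equation*}
and Proposition~\ref{p:hecke} becomes
\begin{equation}\label{e:rec}
c_{u,v}^w=\tau_{n-1}\bigl(t_{v'}\,\rho_{i,j}(\si_w)\,t_{u'}\inv\bigr).
\end{equation}

To calculate $\rho_{i,j}(f)$ we move $f$ to the left in
$t_{n-1}\dotsm t_i\,f$ by means of \eqref{e:comm}. Each letter is either kept,
and acts on the coefficient by a reflection, or is omitted, and acts by a
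divided difference. The remaining subword lies in $S_{n-1}\gamma_j$ exactly
when $t_{n-1},\dotsc,t_j$ are kept and $t_{j-1}$ is not. Let us write
\begin{equation*}
r_kf=f(x_1,\dotsc,x_{k-1},z_n,x_k,\dotsc,x_{n-1}).
\end{equation*}
Then $\rho_{i,j}(f)=0$ for $j<i$, and the next three cases are
\begin{eqnarray}
\rho_{i,i}(f)&=&r_if,\label{e:rho0}\\
\rho_{i,i+1}(f)&=&r_{i+1}\partial_if,\label{e:rho1}\\
\rho_{i,i+2}(f)&=&(r_{i+2}\partial_{i+1}s_if)\,t_i
+r_{i+2}\partial_{i+1}\partial_if.\label{e:rho2}
\end{eqnarray}

\begin{rem}
The operator \eqref{e:rho0} was studied by Bergeron and Sottile \cite{BS}, and
\eqref{e:rho1} is the quasisymmetric divided difference of Nadeau, Spink and
Tewari \cite{NST}; for the equivariant versions see \cite{BGNST}. These two are
known to preserve Schubert positivity. The new case is \eqref{e:rho2}, which
involves $s_if$. The reflection $s_i$ does not preserve Schubert positivity,
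and we shall have to move part of the first coefficient to the other side of
$t_i$.
\end{rem}

\section{Thin pairs}

\subsection{Definition and examples}\label{s:examples}

For $u,v\in S_n$, $0\le d\le n$ and $1\le p\le n-1$ let
\begin{equation*}
\alpha_d(p)=\#\{k\le d\ |\ v(k)\le p\},\qquad
\beta_d(p)=\#\{k\le d\ |\ u(k)\le p\}.
\end{equation*}
Both are weakly increasing in $d$. At a point of $R_{u,v}$ they are the
dimensions of the intersection of $V_d$ with $\C^p$ and of the coordinate
projection of $V_d$ to $\C^p$.

\begin{defn}\label{d:thin}
Call $d\in D$ \emph{active at $p$} if $\alpha_d(p)<\beta_d(p)$. The pair
$(u,v)$ is \emph{$D$--thin at $p$} if
\begin{equation*}
\beta_{d_2}(p)-\alpha_{d_1}(p)\le 2
\end{equation*}
whenever $d_1\le d_2$ lie in $D$ and every element of $D\cap[d_1,d_2]$ is
active at $p$. It is \emph{$D$--thin} if this holds for all $p$.
\end{defn}

The condition depends only on the cosets $uW_D$ and $vW_D$. There are two
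main examples.
\begin{enumerate}
\item
Let $D=\{0,k,n\}$. The cosets of $u$ and $v$ correspond to partitions $\mu$
and $\nu$, and we may suppose $\mu\subset\nu$, as otherwise $R_{u,v}$ is empty.
The numbers $\beta_k(p)-\alpha_k(p)$ are the lengths of the diagonals of
$\nu/\mu$. So $(u,v)$ is $D$--thin precisely if $\nu/\mu$ contains no
$3\times3$ square.
\item
Let $D=\{0,1,\dotsc,n\}$ and suppose $v(k)\le k+2$ for all $k$, that is,
$v\le 34\cdots n12$ in the Bruhat order. For $d\le p-2$ we have
$\alpha_d(p)=d$, so $d$ is not active. For larger $d$ we have
$\alpha_d(p)\ge p-2$ and $\beta_d(p)\le p$. Hence $(u,v)$ is $D$--thin for
every $u$.
\end{enumerate}

\subsection{Behaviour under deletion}\label{s:inherit}

We keep the notation of \ref{s:delete}. Let us say that $(i,j)$ is
\emph{adapted to $D$} if
\begin{equation*}
i\le j\le i+2\qquad\text{and}\qquad \{i,\dotsc,j-1\}\subset D.
\end{equation*}
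In this situation we put
\begin{equation*}
D'=\{d\in D\ |\ d<j\}\cup\{d-1\ |\ d\in D,\ d\ge i\}.
\end{equation*}
This is a subset of $\{0,\dotsc,n-1\}$ containing $0$ and $n-1$. If $j>i$ then
it contains $i-1,\dotsc,j-1$.

\begin{prop}\label{p:inherit}
Suppose that $(i,j)$ is adapted to $D$ and that $(u,v)$ is $D$--thin at some
$p\le n-2$. Then $(u',v')$ is $D'$--thin at $p$. If $j=i+2$ then so are
$(u's_i,v')$ and $(u',v's_i)$.
\end{prop}

\begin{proof}
We drop $p$ from the notation and write $\alpha'_e,\beta'_e$ for the numbers
belonging to the new pair. For $(u',v')$ they are
\begin{equation*}
\alpha'_e=\begin{cases}\alpha_e&\text{if $e\le i-1$,}\\
\alpha_{e+1}&\text{if $e\ge i-1$,}\end{cases}
\qquad
\beta'_e=\begin{cases}\beta_e&\text{if $e\le j-1$,}\\
\beta_{e+1}&\text{if $e\ge j-1$.}\end{cases}
\end{equation*}
Replacing $u'$ by $u's_i$ can change only $\beta'_i$, and replacing $v'$ by
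$v's_i$ only $\alpha'_i$. If $i=j$ then the sequences
$(\alpha_d,\beta_d)_{d\in D}$ and $(\alpha'_e,\beta'_e)_{e\in D'}$ agree, except
that one term may be repeated in the first, and there is nothing more to prove.

Suppose $j>i$. Define a weakly increasing map $\varphi:D'\to D$ by
$\varphi(e)=e$ for $e<i-1$, by $\varphi(e)=e+1$ for $e>j-1$, and by
$\varphi(i-1)=i$ and $\varphi(j-1)=j-1$. When $j=i+2$ we also need
$\varphi(i)$, which we take to be $i$ for the pair $(u',v's_i)$ and $i+1$ for
the other two pairs. We claim that
\begin{equation}\label{e:phi}
\alpha_{\varphi(e)}\le\alpha'_e\qquad\text{and}\qquad
\beta'_e\le\beta_{\varphi(e)}\qquad\text{for all $e\in D'$.}
\end{equation}
For $e<i-1$ and $e>j-1$ these are equalities. For $e=i-1$ and $e=j-1$ they
follow from
\begin{equation}\label{e:ends}
\begin{aligned}
(\alpha'_{i-1},\beta'_{i-1})&=(\alpha_{i-1},\beta_{i-1})=(\alpha_i,\beta_{i-1}),\\
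(\alpha'_{j-1},\beta'_{j-1})&=(\alpha_j,\beta_j)=(\alpha_j,\beta_{j-1}).
\end{aligned}
\end{equation}
There remains $e=i$ when $j=i+2$. For $(u',v's_i)$ we have
$\alpha'_i\ge\alpha'_{i-1}=\alpha_i$ and $\beta'_i=\beta_i$. For the other two
pairs we have $\alpha'_i=\alpha_{i+1}$ and
$\beta'_i\le\beta'_{i+1}=\beta_{i+1}$. This proves \eqref{e:phi}.

Now let $e_1\le e_2$ lie in $D'$, with all of $D'\cap[e_1,e_2]$ active. By
\eqref{e:phi} the images of these elements under $\varphi$ are active. The
only other possible elements of $D\cap[\varphi(e_1),\varphi(e_2)]$ are $i-1$
and $j$. If $i-1$ occurs then $i-1\in[e_1,e_2]$, and if $j$ occurs then
$j-1\in[e_1,e_2]$. In either case the element is active by \eqref{e:ends}.
Therefore
$\beta'_{e_2}-\alpha'_{e_1}\le\beta_{\varphi(e_2)}-\alpha_{\varphi(e_1)}\le2$.
\end{proof}

\section{Correspondences for $GL_{n-1}$}

Let $G'=GL_{n-1}\times GL_1\subset G$ and $B'=B^-\cap G'$. By a \emph{positive
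combination} of some classes we shall mean a finite sum of terms, each of
which is one of the classes multiplied by a product of distinct factors
$z_n-z_q$ with $q<n$. The empty product is allowed.

The following is a version of Graham's positivity theorem \cite{Gr}. The idea
of achieving transversality by means of a unipotent group on which $T$ acts
with positive weights is taken from Anderson \cite{An}.

\begin{prop}\label{p:graham}
Let $M$ be a smooth projective $G'$--variety, and let $Y$ be a projective
$G'$--scheme of pure dimension with equivariant morphisms $\pi:Y\to M$ and
$\psi:Y\to\Fl(D)$. Then for $w\in W^D$ the class
$\pi_*(\psi^*\si_w\cap[Y])$ is a positive combination of classes of
irreducible $B'$--stable closed subvarieties of $M$.
\end{prop}

\begin{proof}
Let $U\cong\operatorname{Hom}(\C\mathbf e_n,\C^{n-1})$ be the unipotent radical
of the parabolic subgroup generated by $G'$ and $B^+$, and consider
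\begin{equation*}
\Psi:U\times Y\to\Fl(D),\qquad \Psi(g,y)=g\,\psi(y).
\end{equation*}
This map is $G'$--equivariant if $G'$ acts on $U$ by conjugation.

The map $G\times Y\to\Fl(D)$ given by the same formula is flat, by generic
flatness and homogeneity. The multiplication $B^-\times U\times G'\to G$ is
smooth, since $B^-UG'$ is an open double coset. So the composite map
$B^-\times U\times G'\times Y\to\Fl(D)$ is flat. It factors through the
faithfully flat action map $G'\times Y\to Y$, and hence
$B^-\times U\times Y\to\Fl(D)$ is flat. Let $\Omega\subset\Fl(D)$ be the
$B^-$--stable Schubert variety with class $\si_w$. Its preimage under the last
map is $B^-\times\Psi\inv(\Omega)$. Thus $\Psi\inv(\Omega)$ is empty or of pure
codimension $\ell(w)$. As $\Fl(D)$ is smooth, $\Psi^*\si_w\cap[U\times Y]$ is
the sum of the components of $\Psi\inv(\Omega)$ with positive multiplicities
\cite[\S7.1, \S8.2]{Fu}. These components are stable under the connected group
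$B'$. Pushing forward, we obtain an effective cycle on $U\times M$ with
$B'$--stable components, whose class restricts on $\{0\}\times M$ to
$\pi_*(\psi^*\si_w\cap[Y])$.

We carry out the restriction one coordinate at a time. Let $U_q\subset U$
consist of the maps with image in the span of
$\mathbf e_q,\dotsc,\mathbf e_{n-1}$. Then
$U=U_1\supset\dotsb\supset U_n=0$ are $B'$--stable subspaces, and $U_q/U_{q+1}$
has weight $z_n-z_q$. Let $S\subset U_q\times M$ be an irreducible $B'$--stable
closed subvariety. If $S$ lies in the divisor $U_{q+1}\times M$, then its class
restricts to $(z_n-z_q)[S]$. If not, it restricts to the class of the
intersection, which is an effective cycle with $B'$--stable components. Doing
this for $q=1,\dotsc,n-1$ proves the proposition.
\end{proof}

\section{The maps $\rho_{i,j}$}

Throughout this section $(i,j)$ is adapted to $D$. We write $Z=\Fl(D')$, a
variety of flags $F_\bullet$ in $\C^{n-1}$, and abbreviate $z=z_n$ and
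$\mathbf e=\mathbf e_n$. We want to express $\rho_{i,j}(f)$, for $f$ a class on
$\Fl(D)$, in terms of a correspondence as in Proposition~\ref{p:graham}. In
every case the map $\psi$ will be given by
\begin{equation}\label{e:psi}
V_d=F_d\quad\text{for $d<i$},\qquad
V_d=F_{d-1}\oplus\C\mathbf e\quad\text{for $d\ge j$},
\end{equation}
so that only the $V_d$ with $i\le d<j$ remain to be described.

Push-forwards may be calculated after refining $F_\bullet$ to a complete flag,
since this base change is flat and injective on cohomology. We represent $f$ by
a polynomial and display only its arguments in positions $i,\dotsc,j$. The
arguments before them are $x_1,\dotsc,x_{i-1}$ and those after them are
$x_j,\dotsc,x_{n-1}$. Recall that if $N_1,N_2$ are line bundles with
$-c_1(N_k)=\lambda_k$, and $\xi=-c_1(L)$ for the tautological line $L$ on
$\PP(N_1\oplus N_2)$, then a polynomial $g(\xi)$ pushes forward to
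\begin{equation}\label{e:push}
\frac{g(\lambda_1)-g(\lambda_2)}{\lambda_1-\lambda_2}.
\end{equation}

\subsection{The cases $j=i$ and $j=i+1$}\label{s:easy}

If $j=i$ we take $Y=M=Z$. Then \eqref{e:psi} defines $\psi$, and
$\psi^*f=r_if=\rho_{i,i}(f)$.

If $j=i+1$ we take $M=Z$ and $Y=\PP(F_i/F_{i-1}\oplus\C\mathbf e)$, and let
$V_i/F_{i-1}$ be the tautological line. Then $\psi^*f=f(\xi,x_i+z-\xi)$, and by
\eqref{e:push} its push-forward is
\begin{equation*}
\frac{f(x_i,z)-f(z,x_i)}{x_i-z}=\rho_{i,i+1}(f).
\end{equation*}

In both cases the irreducible $B'$--stable closed subvarieties of $M$ are the
opposite Schubert varieties, with classes $\si_y$ for $y\in W^{D'}$.

\subsection{The case $j=i+2$}\label{s:hard}

Now $i-1,i,i+1\in D'$. Let $Z_0=\Fl(D'\setminus\{i\})$. It carries the rank two
bundle $E=F_{i+1}/F_{i-1}$, and $Z=\PP(E)$. We take
\begin{equation*}
M=Z\times_{Z_0}Z,
\end{equation*}
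with projections $\pr_1,\pr_2$ to $Z$ and tautological lines
$K_1,K_2\subset E$. Put
\begin{equation*}
a=-c_1(K_1),\qquad a'=-c_1(E/K_1),\qquad b=-c_1(K_2).
\end{equation*}
We regard $H_T^*(M)$ as a module over $H_T^*(Z)$ through $\pr_1$, so that
$a=x_i$ and $a'=x_{i+1}$. The diagonal is the zero scheme of $K_2\to E/K_1$ and
has class $b-a'$. The module $H_T^*(M)$ is free with basis $1,\,b-a'$, and
$(b-a)(b-a')=0$. Dividing by this quadratic shows that a polynomial $\Phi(b)$
represents the class $P+Q\,(b-a')$ as soon as we have the polynomial identities
\begin{equation}\label{e:test}
\Phi(a')=P,\qquad \Phi(a)=P+(a-a')\,Q.
\end{equation}
Define a map, linear over $\Z[z_1,\dotsc,z_n]$, by
\begin{equation*}
\Theta:H_T^*(M)\to\mathcal H_{n-1}[z],\qquad
\Theta\bigl(P+Q\,(b-a')\bigr)=P\,t_i+Q.
\end{equation*}
For $g\in H_T^*(Z)$ the class $\pr_2^*g$ is obtained by substituting $b$ and
$a+a'-b$ for $x_i$ and $x_{i+1}$. By \eqref{e:test} it equals
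$s_ig+(\partial_ig)(b-a')$. In view of \eqref{e:comm} we get
\begin{equation}\label{e:theta}
\Theta(\pr_1^*g)=g\,t_i,\qquad \Theta(\pr_2^*g)=t_i\,g,\qquad
\Theta(\Delta_*g)=g,
\end{equation}
where $\Delta:Z\to M$ is the diagonal embedding.

Next we construct $Y$. Consider the $\PP^1\times\PP^1$--bundle
\begin{equation*}
\PP(K_2\oplus\C\mathbf e)\times_M\PP(E/K_1\oplus\C\mathbf e)
\end{equation*}
over $M$. It parameterizes a line $L\subset K_2\oplus\C\mathbf e$ together with
a plane $\Pi$ in $E\oplus\C\mathbf e$ containing $K_1$. Let $Y$ be the zero
scheme of the natural map $L\to(E\oplus\C\mathbf e)/\Pi$. This map does not
vanish at $L=\C\mathbf e$, $\Pi=E$, so $Y$ is a divisor. Its class is
$\xi-\eta$, where $\xi=-c_1(L)$ and $\eta=-c_1((E\oplus\C\mathbf e)/\Pi)$. On
$Y$ we have $L\subset\Pi$, and we complete \eqref{e:psi} by setting
$V_i/F_{i-1}=L$ and $V_{i+1}/F_{i-1}=\Pi$. The resulting map $\psi$ and the
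projection $\pi:Y\to M$ are $G'$--equivariant.

\begin{prop}\label{p:formula}
For every class $f$ on $\Fl(D)$ we have
\begin{equation*}
\Theta\bigl(\pi_*(\psi^*f\cap[Y])\bigr)=\rho_{i,i+2}(f).
\end{equation*}
\end{prop}

\begin{proof}
We must push forward $(\xi-\eta)\,f(\xi,\,a+a'+z-\xi-\eta,\,\eta)$ from the
$\PP^1\times\PP^1$--bundle. Apply \eqref{e:push} twice. The variable $\xi$ takes
the values $b,z$ and the variable $\eta$ the values $a',z$. The second
application contributes a sign, because $\eta$ belongs to the quotient line.
The result is the polynomial
\begin{equation*}
\Phi(b)=\frac{f(b,a+a'-b,z)}{a'-z}-\frac{f(z,a,a')}{b-z}
-\frac{(b-a')\,f(b,a+z-b,a')}{(b-z)(a'-z)}.
\end{equation*}
On the other hand \eqref{e:rho2} says that $\rho_{i,i+2}(f)=P\,t_i+Q$, where
\begin{eqnarray*}
P&=&\frac{f(a',a,z)-f(z,a,a')}{a'-z},\\
Q&=&\frac1{a'-z}\left(\frac{f(a,a',z)-f(a',a,z)}{a-a'}
-\frac{f(a,z,a')-f(z,a,a')}{a-z}\right).
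\end{eqnarray*}
Clearly $\Phi(a')=P$. Moreover $\Phi(a)$ and $P+(a-a')Q$ are both equal to
\begin{equation*}
\frac{f(a,a',z)}{a'-z}-\frac{f(z,a,a')}{a-z}
-\frac{(a-a')\,f(a,z,a')}{(a-z)(a'-z)}.
\end{equation*}
So \eqref{e:test} holds.
\end{proof}

It remains to list the $B'$--orbits on $M$. Each orbit $C$ on $Z_0$ contains a
coordinate flag. The stabilizer of this flag in $B'$ acts on the fibre of $E$
through the full group of lower triangular $2\times2$ matrices. It therefore
has two orbits on $\PP^1$, one of them a point $\infty$. Let $Z_1\supset Z_2$ be
the closures of the two corresponding orbits on $Z$; they are opposite Schubert
varieties. On $\PP^1\times\PP^1$ the stabilizer has five orbits, namely
$\{(\infty,\infty)\}$, $\{\infty\}\times\C$, $\C\times\{\infty\}$, the diagonal
of $\C\times\C$, and the rest of $\C\times\C$. The closures of the orbits on $M$
lying over $C$ are accordingly
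\begin{equation}\label{e:orbits}
\Delta(Z_2),\qquad \pr_1\inv(Z_2),\qquad \pr_2\inv(Z_2),\qquad
\Delta(Z_1),\qquad \pr_1\inv(Z_1).
\end{equation}
As there are only finitely many orbits, every irreducible $B'$--stable closed
subvariety of $M$ is of one of these forms. We can now summarize the section.

\begin{prop}\label{p:step}
Let $(i,j)$ be adapted to $D$ and let $w\in W^D$.
\begin{enumerate}
\item If $j\le i+1$, then $\rho_{i,j}(\si_w)$ is a positive combination of the
elements $\si_y$ with $y\in W^{D'}$.
\item If $j=i+2$, then $\rho_{i,j}(\si_w)$ is a positive combination of the
elements $\si_y$, $\si_y\,t_i$ and $t_i\,\si_y$ with $y\in W^{D'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Proposition~\ref{p:graham} applied to the correspondences of
\ref{s:easy}. For part (2), Propositions~\ref{p:graham} and~\ref{p:formula} show
that $\rho_{i,j}(\si_w)$ is a positive combination of the images under $\Theta$
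of the classes of the varieties \eqref{e:orbits}. These images are given by
\eqref{e:theta}.
\end{proof}

\section{Positivity of the CSM classes}

Substituting Proposition~\ref{p:step} into \eqref{e:rec} expresses a
coefficient for $S_n$ positively in terms of coefficients for $S_{n-1}$, and
Proposition~\ref{p:inherit} allows us to repeat the process.

\begin{thm}\label{t:main}
Let $(u,v)$ be a $D$--thin pair in $S_n$ and let $w\in W^D$. Then $c_{u,v}^w$
is a linear combination, with nonnegative integer coefficients, of products of
distinct positive roots. In particular its constant term is nonnegative.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $i=v\inv(n)$ and
$j=u\inv(n)$. By Proposition~\ref{p:hecke} we may replace $(u,v)$ by $(uy,vy)$
for any $y\in W_D$. This preserves thinness and replaces $(i,j)$ by
$(y\inv(i),y\inv(j))$.

If $j<i$ then $c_{u,v}^w=0$ by \eqref{e:rec}. If $i$ and $j$ are distinct
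elements of one block then we can arrange that $j<i$, with the same conclusion.
If $i=j$ then $(i,j)$ is adapted to $D$. In the remaining case the block of $i$
precedes that of $j$, and we can arrange that $i$ is last in its block and $j$
is first in its block. Then $i,j-1\in D$. For $i\le d\le j-1$ we have
$\alpha_d(n-1)=d-1$ and $\beta_d(n-1)=d$, so thinness at $p=n-1$ gives
\begin{equation*}
j-i=\beta_{j-1}(n-1)-\alpha_i(n-1)\le2.
\end{equation*}
Thus $(i,j)$ is again adapted to $D$.

Now apply \eqref{e:rec} and Proposition~\ref{p:step}. By
Proposition~\ref{p:hecke} for $S_{n-1}$, the elements $\si_y$, $\si_yt_i$ and
$t_i\si_y$ contribute
\begin{equation*}
c^y_{u',v'},\qquad c^y_{u's_i,v'}\qquad\text{and}\qquad c^y_{u',v's_i}
\end{equation*}
respectively, where $y\in W^{D'}$ and the last two occur only if $j=i+2$. So
$c_{u,v}^w$ is a positive combination of these coefficients. The pairs which
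occur are $D'$--thin by Proposition~\ref{p:inherit}, and the inductive
hypothesis applies to them. The new factors $z_n-z_q$ are distinct from one
another and from the roots of $GL_{n-1}$, and the theorem follows.
\end{proof}

Let $\varpi:X\to\Fl(D)$ be the projection and let $v\in W^D$. Then $\varpi$
maps $X_v^\circ$ isomorphically onto a Schubert cell of $\Fl(D)$. The images
$\varpi(R_{u,v})$ are the open projected Richardson varieties, which in a
Grassmannian are the open positroid varieties \cite{KLS}. The Richardson cell
$\varpi(X_v^\circ)\cap\varpi(X^{u\circ})$ of $\Fl(D)$ is the disjoint union of
the $\varpi(R_{uy,v})$ for $y\in W_D$. By functoriality of CSM classes, the
Schubert coefficients of $\csm(\varpi(R_{uy,v}))$ are the $c_{uy,v}^w$ with
$w\in W^D$. Since CSM classes are additive and thinness depends only on cosets,
Theorem~\ref{t:main} and the examples in \ref{s:examples} give the following.

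\begin{cor}
The equivariant CSM class of each of the following varieties is a combination
of classes of Schubert varieties, whose coefficients are polynomials in the
positive roots with nonnegative integer coefficients.
\begin{enumerate}
\item The Richardson cell of a $D$--thin pair in $\Fl(D)$, and each open
projected Richardson variety contained in it.
\item In particular, a Richardson cell in a Grassmannian whose skew shape
contains no $3\times3$ square, and each open positroid variety contained in it.
\item In particular, a Richardson cell $R_{u,v}\subset X$ with
$v\le34\cdots n12$.
\end{enumerate}
Consequently their ordinary CSM classes are Schubert positive, as predicted by
Kumar's conjecture.
\end{cor}

\begin{rems}\label{r:final}
(1) The classes in the corollary are far from being homogeneous. Put $z=0$.
Repeated use of \eqref{e:comm} gives the Chevalley formula
\begin{equation*}
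t_v\,(x_1+x_2)=(x_{v(1)}+x_{v(2)})\,t_v+\sum t_{v\cdot(k,l)},
\end{equation*}
where the sum is over the $k\le2<l$ with $v(k)>v(l)$. Hence the integral of
$(x_1+x_2)^m$ against the CSM class of $R_{u,v}$ counts the increasing paths
from $u$ to $v$ made of $m$ such transpositions. Let $n\ge4$ be even, $u=e$ and
$v=(n-1,n,1,\dotsc,n-2)$. There is a path of length $n-2$, obtained by
exchanging each of the positions $l=3,\dotsc,n$ in turn with the position
$k\le2$ of the same parity. So the open positroid variety of dimension $2n-4$
in the Grassmannian of planes has a nonzero CSM term in codimension $n-2$.

(2) If $(u,v)$ is only assumed to be $D$--thin at every $p\ge m$, the same
proof writes $c_{u,v}^w$ as a combination of coefficients for $S_m$, weighted by
sums of products of positive roots.

(3) Thinness is used to keep $j-i\le2$. For larger $j-i$ the variety $M$ has to
be replaced by a variety of longer chains of flags. It has orbits on which two
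different flags of the chain are in special position at once, and we know no
substitute for \eqref{e:theta} for such orbits. This is what prevents us from
treating arbitrary Richardson cells.
\end{rems}

\end{document}
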